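# A short proof that the symmetric imprimitivity theorem is natural

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Huef, Kaliszewski, Raeburn and Williams proved that the symmetric imprimitivity bimodules for commuting proper actions are natural with respect to equivariant correspondences. We give a proof of about one page. A correspondence and both of its coefficient algebras embed in a single algebra. Inside the imprimitivity bimodule of that algebra, the two sides of the naturality square are the same subspace. We also give short direct proofs of the facts needed to state the theorem.

## 1. Introduction

Let $H$ and $K$ be locally compact groups with commuting free and proper right actions on a locally compact Hausdorff space $T$. We make no countability assumptions, and $H\times K$ need not act freely or properly.

Let $A$ be a $C^*$-algebra with commuting actions of $H$ and $K$ and an equivariant nondegenerate homomorphism $C_0(T)\to M(A)$. It has generalized fixed-point algebras $A^H$ and $A^K$ in the sense of Rieffel [10]. An Huef, Raeburn and Williams [6] completed a dense subalgebra of $A$ to an $(A^H\rtimes_r K)$–$(A^K\rtimes_r H)$ imprimitivity bimodule $X(A)$. The following is the main theorem of [5]. All its terms are defined in Section 2.

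**Theorem** (an Huef–Kaliszewski–Raeburn–Williams [5, Theorem 4.1]). *The bimodules $X(A)$ form a natural isomorphism from $\mathtt{RCP}\circ\mathtt{Fix}_H$ to $\mathtt{RCP}\circ\mathtt{Fix}_K$. That is, for every morphism $Y$ from $A$ to $B$ there is an isomorphism of correspondences*
$$X(A)\otimes_{A^K\rtimes_r H}(Y^K\rtimes_r H)\;\cong\;(Y^H\rtimes_r K)\otimes_{B^H\rtimes_r K}X(B).$$

### Previous proofs

The proof in [5] has four stages.

1. It factors $Y$ into a homomorphism and a Morita equivalence.
2. It proves an equivariant version of the one-group naturality theorem [3, Theorem 3.5]. The two factors are treated separately, using [7, Theorem 3.2] and [2, Lemmas 4.6 and 4.9].
3. It composes three natural isomorphisms, passing through two iterated crossed products.
4. It identifies the composite with $X(A)$, using the tensor-product decomposition in [6, Theorem 4.4].

The only other treatment I know is due to Buss and Echterhoff [1, §6]. They generalize the results of [3] and [5] to saturated actions and to universal and exotic crossed products. To do so, they first develop a theory of weakly proper Hilbert modules, fixed modules and their decompositions [1, §§3–5].

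### What is new

The contribution of this paper is the proof in Section 3, which gives the theorem of [5] in full. It uses none of the four stages above and none of the theory in [1]. It invokes no other naturality theorem, and it computes no integrals.

The proof rests on one observation. Because the norms are reduced, every construction in the theorem preserves inclusions. It is therefore enough to put $A$, $Y$ and $B$ inside one algebra.

Besides standard facts about Hilbert modules, linking algebras and reduced crossed products, Section 3 uses only two facts that the statement itself presupposes: $X(A)$ is an imprimitivity bimodule, and the functors send morphisms to morphisms. Section 4 proves both directly, together with functoriality, so no work is left inside a citation. A reader who already accepts that the theorem makes sense can stop after Section 3.

Several ingredients have precedents. Step 3 is a variant of the linking-algebra technique of [2, Lemma 4.6], which [3] and [5] apply to the Morita equivalence in the factorization. Enlarging a corner of the linking algebra to $A+\mathcal K(Y)$ makes it work for every correspondence. That enlarged corner is familiar from Toeplitz algebras of correspondences [8]. The averaging in §4.1 follows [7, §2], Lemma 1 is a form of the usual saturation argument (compare [6, Lemma C.1]), and the operators in §4.4 are two-group versions of those used by Meyer [9].

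## 2. Definitions

Square brackets denote closed linear span. Haar measures are left invariant, with modular functions $\Delta_H$ and $\Delta_K$. All actions of $H$ are written $\sigma$, and all actions of $K$ are written $\tau$. On $C_0(T)$ they are right translations.

**The categories.** A *system* is a $C^*$-algebra $A$ with commuting continuous actions $\sigma,\tau$ and an equivariant nondegenerate homomorphism $\phi_A:C_0(T)\to M(A)$. We write $fa$ for $\phi_A(f)a$.

A *correspondence* from $A$ to $B$ is a full right Hilbert $B$-module $Y$ with a nondegenerate left action $\kappa:A\to\mathcal L(Y)$. We also write $\kappa$ for its extension to $M(A)$. A *morphism* of systems is the isomorphism class of a correspondence with compatible commuting actions of $H$ and $K$. No relation between $\phi_A$ and $\phi_B$ is required.

The functors in the theorem go from systems to the category of $C^*$-algebras and isomorphism classes of correspondences. In both categories composition is the balanced tensor product. The classes of imprimitivity bimodules are invertible.

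**The functors on objects.** Put $A_0=\operatorname{span}C_c(T)AC_c(T)$. For $a\in A_0$, define $E^H(a)\in A^{**}$ by
$$\omega(E^H(a))=\int_H\omega(\sigma_h(a))\,dh\qquad(\omega\in A^*).\tag{1}$$
The norm closure $A^H$ of $E^H(A_0)$ is a $C^*$-subalgebra of $M(A)\subset A^{**}$. The group $K$ acts on it by $\tau_k(E^H(a))=E^H(\tau_k(a))$. Define $E^K$ and $A^K$ symmetrically. We abbreviate the two functors to $P$ and $Q$, so that
$$P(A)=A^H\rtimes_rK,\qquad Q(A)=A^K\rtimes_rH.$$

**The functors on morphisms** ([3, §3], [4, §4]). For a morphism $Y$ from $A$ to $B$, the linking algebra
$$L=\mathcal K(Y\oplus B)=\begin{pmatrix}\mathcal K(Y)&Y\\Y^*&B\end{pmatrix}$$
is a system, with $\phi_L=(\kappa\circ\phi_A)\oplus\phi_B$. By definition, $Y^H$ is the upper right corner of $L^H$. Equivalently, it is the closure of $E^H(Y_0)$, where $Y_0=\operatorname{span}C_c(T)YC_c(T)$. It is a $K$-equivariant Hilbert module over the lower right corner $B^H$, and $A^H\subset M(A)$ acts on the left through $\kappa$.

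The correspondence $P(Y)=Y^H\rtimes_rK$ is the completion of $C_c(K,Y^H)$. Both module actions are convolution, and the $P(B)$-valued inner product is $\xi^**\eta$. Define $Q(Y)=Y^K\rtimes_rH$ symmetrically.

**The bimodule** ([6, §3]). $X(A)$ is the completion of $A_0$ for the inner products
$$\begin{aligned}{}_{P(A)}\langle x,y\rangle(k)&=\Delta_K(k)^{-1/2}E^H(x\,\tau_k(y^*)),\\ \langle x,y\rangle_{Q(A)}(h)&=\Delta_H(h)^{-1/2}E^K(x^*\sigma_h(y)).\end{aligned}\tag{2}$$
We will not need formulas for the module actions, because a linear map $j$ that preserves inner products also preserves the actions. To see this, expand the inner product of $j(xb)-j(x)b$ with itself, and argue likewise on the left.

The statement of the theorem presupposes the following.

**(I)** For every system $A$, $X(A)$ is a $P(A)$–$Q(A)$ imprimitivity bimodule.

**(II)** $P$ and $Q$ are functors.

From (II) we use only that $P(Y)$ and $Q(Y)$ are correspondences. In particular, $[P(A)P(Y)]=P(Y)$.

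## 3. Proof of the theorem

Fix a morphism $Y$ from $A$ to $B$, with linking algebra $L$.

### Step 1. One system contains $A$, $Y$ and $B$

Regard $\kappa(a)$ as the element $\kappa(a)\oplus0$ of $M(L)=\mathcal L(Y\oplus B)$, and put
$$C=\{(a,m)\in A\oplus M(L):m-\kappa(a)\in L\}.$$
This is a $C^*$-algebra because $L$ is a closed ideal of $M(L)$. Identify $a\in A$ with $(a,\kappa(a))$ and $l\in L$ with $(0,l)$. Then $C=A+L$ and $al=\kappa(a)l$.

Let $H$, $K$ and $C_0(T)$ act coordinatewise. These actions restrict to the given ones on $A$ and on $L$, so $C$ is a system. The projections $p=(1,1_Y\oplus0)$ and $q=1-p$ in $M(C)$ are invariant and commute with $C_0(T)$. They satisfy
$$A\subset pCp,\qquad Y=pCq,\qquad B=qCq.$$

### Step 2. The constructions preserve inclusions

Let $D$ be any of $A$, $B$ and $L$. Then $D_0\subset C_0$ and $D^{**}\subset C^{**}$. By (1), $E^H(d)$ is the same whether it is computed for $D$ or for $C$. Thus $D^H\subset C^H$ equivariantly, and likewise $D^K\subset C^K$. Reduced crossed products preserve inclusions, and the formulas (2) are the same for $D$ and $C$. Hence
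$$P(D)\subset P(C),\qquad Q(D)\subset Q(C),\qquad X(D)\subset X(C),$$
compatibly with all operations.

Since $p$ and $q$ are invariant, multiplication by them commutes with $E^H$ and $E^K$. So they are multipliers of $C^H$ and $C^K$, and hence of $P(C)$ and $Q(C)$. From $pC_0q=Y_0$ we get $pC^Hq=Y^H$.

The right action and inner product of $Y^H$ are by definition products in $L^H\subset C^H$. The left action is also the product in $C^H$. Indeed, for $m\in M(A)\subset A^{**}$ we have $m(ay)=(ma)y=\kappa(m)(ay)$. So left multiplication by $m$ and by $\kappa(m)$ agree on $[AY]=Y$. They therefore agree on its weak\* closure $pC^{**}q$, which contains $Y^H$.

It follows that $P(Y)$, with all its operations, is the closure of $C_c(K,pC^Hq)$ in $P(C)$. The same holds for $Q$. Thus $P(Y)=pP(C)q$ and $Q(Y)=pQ(C)q$, and in particular
$$P(A)\,P(C)\,P(B)\subset P(Y),\qquad Q(A)\,Q(C)\,Q(B)\subset Q(Y).\tag{3}$$

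### Step 3. The two sides are the same subspace of $X(C)$

Work in the linking algebra of the imprimitivity bimodule $X(C)$. There the module actions are products, and the two inner products are $xy^*$ and $x^*y$. Put $U=X(A)$ and $V=X(B)$.

We have $UQ(Y)V^*\subset P(C)$ and $U^*P(Y)V\subset Q(C)$. Since $U=[P(A)U]=[UQ(A)]$ and $V=[P(B)V]=[VQ(B)]$, (3) improves these inclusions to
$$U\,Q(Y)\,V^*\subset P(Y),\qquad U^*P(Y)\,V\subset Q(Y).$$
Using $[V^*V]=Q(B)$ and $[UU^*]=P(A)$, we obtain
$$[U\,Q(Y)]=[U\,Q(Y)\,V^*V]\subset[P(Y)\,V]=[UU^*P(Y)\,V]\subset[U\,Q(Y)].$$
So all these spaces are equal.

The multiplication maps
$$U\otimes_{Q(A)}Q(Y)\longrightarrow[U\,Q(Y)]=[P(Y)\,V]\longleftarrow P(Y)\otimes_{P(B)}V$$
are $P(A)$–$Q(B)$ bimodule maps with dense range. They preserve inner products, because $(st)^*(s't')=t^*(s^*s')t'$. Hence both are isomorphisms of correspondences. This proves naturality, and each $X(A)$ is invertible by (I). ∎

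**Remark.** Taking $K$ trivial gives the naturality of Rieffel's Morita equivalence [3, Theorem 3.5], since $X(A)$ is then the dual of Rieffel's bimodule. So the one-group theorem, on which [5] builds, is here a special case.

## 4. Direct proofs of the presupposed facts

We now justify the definitions in Section 2 and prove (I) and (II). These results are known [3, 4, 6, 7]. Each statement below also holds with $H$ and $K$ interchanged.

### 4.1. Averaging

For $e\in C_c(T)$, put $A_e=\{a\in A:ea=a=ae\}$. This is a closed subalgebra, stable under multiplication by $C_0(T)$, and $A_0$ is the directed union of the $A_e$. The translates of $A_e$ by a compact subset of $H\times K$ lie in a single $A_{e'}$. By properness, $e\sigma_h(e)=0$ for $h$ outside a compact set. This gives the following support property.

**(S)** For each $e$ there are a compact $S\subset H$ and $e'\in C_c(T)$ such that, for all $a,b\in A_e$, the function $h\mapsto a\sigma_h(b)$ is supported in $S$ and takes values in $A_{e'}$.

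For $f\in C_c(T)$, put
$$\|f\|_H^2=\sup_{t\in T}\int_H|f(th)|^2\,dh.$$
The integral is constant on orbits, so only $t\in\operatorname{supp}f$ matter. Properness then makes the supremum finite. Since the actions commute, $\|\tau_k(f)\|_H=\|f\|_H$.

Let $A$ act on $\mathcal H$ by its universal representation, so that $A^{**}=A''$. For every compact $S\subset H$, the element $\int_S\sigma_h(|f|^2)\,dh$ of $C_0(T)$ has norm at most $\|f\|_H^2$. Hence
$$\int_H\|\sigma_h(f)\xi\|^2\,dh\le\|f\|_H^2\|\xi\|^2\qquad(\xi\in\mathcal H).\tag{4}$$
By (4) and Cauchy–Schwarz, the integral (1) converges absolutely for vector functionals, which span $A^*$. It defines an element of $A''$, and
$$\|E^H(fag)\|\le\|f\|_H\,\|a\|\,\|g\|_H.\tag{5}$$
In particular, $E^H$ is bounded on each $A_e$.

By (S), for $a,b\in A_e$ we have
$$aE^H(b)=\int_Ha\sigma_h(b)\,dh\in A_{e'}.\tag{6}$$
Since $A_0$ is dense and $E^H$ preserves adjoints, it follows that $E^H(b)\in M(A)$. This multiplier is $H$-invariant, so
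$$E^H(a)E^H(b)=E^H\big(aE^H(b)\big)=\int_HE^H(a\sigma_h(b))\,dh.\tag{7}$$
Thus $A^H$ is a $C^*$-subalgebra of $M(A)$. By (5), $\tau_k(E^H(a))=E^H(\tau_k(a))$ is norm continuous in $k$. By (S) and (5), the functions in (2) are continuous and compactly supported.

### 4.2. The use of freeness

**Lemma 1.** *Let $x,y\in A_0$ and $\chi\in C_c(H)$. Then $h\mapsto\chi(h)\,x\sigma_h(y)$ is a uniform limit of finite sums*
$$h\mapsto\sum_i(xf_i)\,\sigma_h(g_iy),\qquad f_i,g_i\in C_c(T).$$
*All these functions are supported in one compact set and take values in one $A_{e'}$.*

*Proof.* Choose $e$ with $x,y\in A_e$. The last assertion follows from (S).

For $f,g\in C_c(T)$, the functions $(h,t)\mapsto f(t)g(th)$ have compact support by properness. They span a $*$-algebra that vanishes nowhere, and by freeness it separates the points of $H\times T$. By the Stone–Weierstrass theorem, $\chi(h)e$ is therefore a limit of sums $\sum_if_i\sigma_h(g_i)$ in $C_0(T)$, uniformly in $h$. Multiply by $x$ on the left and by $\sigma_h(y)$ on the right. ∎

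By (5), the convergence remains uniform after applying $E^H$ or $E^K$.

### 4.3. Proof of (II)

Let $Y$ be a closed subspace of a system, invariant under $H$ and under left and right multiplication by $C_0(T)$. As before, write $Y^H$ for the closure of $E^H(Y_0)$.

**Lemma 2.** *For two such subspaces $Y$ and $Z$ of one system, $[Y^HZ^H]=[YZ]^H$.*

*Proof.* Equation (7) gives the inclusion $\subset$. Conversely, let $y\in Y_0$ and $z\in Z_0$. By Lemma 1 and (7), $[Y^HZ^H]$ contains
$$\int_H\chi(h)E^H(y\sigma_h(z))\,dh$$
for every $\chi\in C_c(H)$. Letting $\chi$ run through an approximate identity shows that it contains $E^H(yz)$. These elements span a dense subspace of $[YZ]^H$: given $fwg$ with $w\in[YZ]$ and $f,g\in C_c(T)$, approximate $w$ from $\operatorname{span}Y_0Z_0$ and apply (5). ∎

Now let $Y$ be a morphism from $A$ to $B$, and form $C$ as in Step 1. The identification of $Y^H$ and its operations inside $C^H$ in Step 2 uses only §4.1. Applying Lemma 2 to $[AY]=Y=[YB]$ and $[Y^*Y]=B$ gives
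$$[A^HY^H]=Y^H=[Y^HB^H],\qquad[(Y^H)^*Y^H]=B^H.$$
So $Y^H$ is a $K$-equivariant correspondence from $A^H$ to $B^H$. The construction plainly respects isomorphisms and identity correspondences.

For composition, let $Z$ be a morphism from $B$ to $D$. Then
$$Cq\otimes_BZ=(Y\otimes_BZ)\oplus Z$$
is a morphism from $C$ to $D$. Applying Step 1 to it gives a system $C'$. This system contains $A$, $B$, $D$ and the linking algebras of $Y$, $Z$ and $Y\otimes_BZ$, each with its given actions of $H$, $K$ and $C_0(T)$. In $C'$ the left actions are products, and $yz=y\otimes z$.

As in Step 2, all three fixed modules can therefore be computed inside $(C')^H$. By Lemma 2, multiplication is a $K$-equivariant isomorphism
$$Y^H\otimes_{B^H}Z^H\cong(Y\otimes_BZ)^H.$$
Hence $\mathtt{Fix}_H$ is a functor. The reduced crossed product is a functor from equivariant correspondences to correspondences [2, Theorem 3.7]. So $P$ is a functor, and by symmetry so is $Q$. ∎

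### 4.4. Proof of (I)

We realize $X(A)$ as a space of Hilbert-space operators. For $x\in A_0$ and $\xi\in C_c(H,\mathcal H)$, put
$$(\Lambda(x)\xi)(k)=\int_H\sigma_h\tau_k(x)\,\xi(h)\,dh.$$
For $\eta\in C_c(K,\mathcal H)$ we have
$$\begin{aligned}|\langle\eta,\Lambda(fag)\xi\rangle|&\le\|a\|\iint\|\sigma_h\tau_k(\bar f)\eta(k)\|\,\|\sigma_h\tau_k(g)\xi(h)\|\,dh\,dk\\&\le\|a\|\,\|f\|_H\,\|g\|_K\,\|\eta\|_2\,\|\xi\|_2.\end{aligned}$$
Here we used Cauchy–Schwarz, and then (4) in $h$ for the first factor and in $k$ for the second. So each $\Lambda(x)$ extends to a bounded operator $L^2(H,\mathcal H)\to L^2(K,\mathcal H)$. Let $\mathcal X$ be the norm closure of $\Lambda(A_0)$.

*Inner products.* The right regular representation of $Q(A)$ on $L^2(H,\mathcal H)$ is faithful. It sends $F\in C_c(H,A^K)$ to the integral operator with kernel
$$(h,h')\mapsto\Delta_H(h^{-1}h')^{1/2}\,\sigma_h\big(F(h^{-1}h')\big).$$
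For $F=\langle x,y\rangle_{Q(A)}$, this kernel is the weak integral
$$E^K\big(\sigma_h(x)^*\sigma_{h'}(y)\big)=\int_K\sigma_h\tau_k(x)^*\,\sigma_{h'}\tau_k(y)\,dk.$$
By Fubini's theorem, which applies by (4), this is the kernel of $\Lambda(x)^*\Lambda(y)$. Interchanging $H$ and $K$ replaces $\Lambda(x)$ by $\Lambda(x^*)^*$. So in the regular representations,
$$\langle x,y\rangle_{Q(A)}=\Lambda(x)^*\Lambda(y),\qquad{}_{P(A)}\langle x,y\rangle=\Lambda(x)\Lambda(y)^*.\tag{8}$$

*Triple products.* The operator $\Lambda(x)\Lambda(y)^*\Lambda(z)$ has kernel
$$(k,h')\mapsto\int_H\sigma_h\tau_k(x)\,E^K\big(\sigma_h(y)^*\sigma_{h'}(z)\big)\,dh.$$
Substituting $h'h$ for $h$ turns this into $\sigma_{h'}\tau_k(w)$, where
$$w=\int_H\sigma_h(x)\,E^K(\sigma_h(y)^*z)\,dh.$$
By (S), (5) and (6), the last integrand is continuous and compactly supported, with values in a single $A_e$. Thus $w\in A_0$ and the product equals $\Lambda(w)$. Hence $\mathcal X\mathcal X^*\mathcal X\subset\mathcal X$.

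*Fullness.* By (8) and Lemma 1, the subspace $[\mathcal X^*\mathcal X]$ of $Q(A)$ contains every function
$$h\mapsto\chi(h)E^K(x^*\sigma_h(y)),\qquad\chi\in C_c(H),\quad x,y\in A_0.$$
Here the modular factor has been absorbed into $\chi$. For each fixed $h$, the elements $E^K(x^*\sigma_h(y))$ span a dense subspace of $A^K$, as at the end of the proof of Lemma 2. A partition of unity on $H$ then shows that the displayed functions span an $L^1$-dense subspace of $C_c(H,A^K)$. Therefore $[\mathcal X^*\mathcal X]=Q(A)$, and symmetrically $[\mathcal X\mathcal X^*]=P(A)$.

So $\mathcal X$ is a $P(A)$–$Q(A)$ imprimitivity bimodule under operator multiplication. By (8), it is the completion $X(A)$ of $A_0$ for the inner products (2). ∎
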